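# Density order and dipole order in classical fracton liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gibbs ensemble of classical Machian fractons, which conserve a global dipole moment and interact through a pair-inertia kernel. For exponentially decaying kernels on a line, Sadki, Prakash and Sondhi showed that the free energy per particle is bounded. They also argued that density order is absent, assuming a bound on a Bogoliubov denominator that they tested numerically. We remove this assumption. For smooth exponentially decaying kernels, at every density and temperature, the density order parameter vanishes in one and two dimensions. On the line, the structure factor at any nonzero wave vector is bounded uniformly in the particle number. The assumed bound itself is false at low density, where the denominator grows exponentially with the particle number. We further prove that the free energy per particle converges in every dimension $d$, and that the momenta have long-range order, breaking the dipole symmetry, if and only if $d\ge3$. The proofs treat the particles as an electrical network and control its crowded regions, holes and long edges.

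## I. INTRODUCTION

Dimension limits the order that a system can sustain in equilibrium. In one and two dimensions, long-wavelength thermal fluctuations restore continuous symmetries. This is the Hohenberg–Mermin–Wagner–Coleman (HMWC) theorem [1]. Mermin established it for crystals [2], and it is now known for broad classes of pair potentials [3]. These proofs rely on the locality of the potential and on estimates that prevent particles from crowding [4].

Classical fractons fall outside this setting. They conserve the total dipole moment, so a particle moves only through its coupling to others [5]. When the coupling has compact support, the dynamics breaks ergodicity and produces translation-breaking clusters even on a line [6,7]. When it has a tail, a Gibbs ensemble exists, but the weight of a spatial configuration is a nonlocal determinant. Sadki, Prakash and Sondhi [8] bounded this determinant and obtained an extensive free energy for exponential tails. Their HMWC argument is conditional on an unproved equilibrium bound. They left open that bound, the convergence of the free energy, higher dimensions and algebraic tails.

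This paper gives an unconditional treatment. We first prove local estimates for the Gibbs measure (Sec. III) and deduce the thermodynamic limit (Sec. IV). We then exclude density order for $d\le2$, and show that the structure factor on the line has the $\mathcal O(1)$ size of a liquid (Sec. V). The route differs from that of Ref. [8] by necessity, since the bound assumed there fails at low density (Sec. VI A).

The momenta can order as well. Field-theory and hydrodynamic arguments indicate that dipole symmetry can break only for $d>2$ [9,10], and there are no-go theorems for quantum systems with multipole symmetries [11,12]. We prove both the absence of this order for $d\le2$ and its presence for $d\ge3$ in the Machian model (Sec. VI B). Section VII treats other tails.

## II. FRACTON HAMILTONIANS AND THEIR ELECTRICAL NETWORKS

Consider $N$ particles on a $d$-dimensional torus of side $L$, with momenta $p_i\in\mathbb R^d$. The thermodynamic limit is $L\to\infty$ with $N/L^d\to\rho>0$. The Hamiltonian is

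$$
H=\frac12\sum_{i<j}K_{ij}|p_i-p_j|^2,\qquad K_{ij}=K(r_{ij}),\tag{1}
$$

where $r_{ij}$ is the periodic distance. As in Ref. [8], the total momentum and the dipole moment (modulo $L$) are fixed to zero. Until Sec. VII the kernel is *exponentially decaying*:

$$
Ae^{-\kappa r}\le K(r)\le Be^{-\kappa r},\qquad A,B,\kappa>0.\tag{2}
$$

We call it *smooth* if $K(|x|)$ is $C^3$ on $\mathbb R^d$ and its derivatives up to third order are bounded by a constant times $K$. Smoothness is used only in Secs. V and VI A. The tanh kernel simulated in Ref. [8],

$$
K(r)=\frac{\sinh 2\eta}{\cosh 2\eta r+\cosh 2\eta},\tag{3}
$$

is smooth and obeys Eq. (2) with $\kappa=2\eta$ and $A=\tanh\eta$.

Regard the $K_{ij}$ as conductances, with Laplacian form $\mathcal L(v)=\sum_{i<j}K_{ij}(v_i-v_j)^2$. Unless stated otherwise, one particle is grounded when we take determinants, inverses or traces. By the matrix-tree theorem, $\tau=\det\mathcal L$ is the sum over spanning trees of the product of their conductances. Integrating out the momenta gives

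$$
Z=\frac{(2\pi/\beta)^{d(N-1)/2}}{N!\,(NL)^d}\,Q_N,\qquad Q_N=\int dx\,\tau^{-d/2}.\tag{4}
$$

The dipole constraint contributes only the factor $L^{-d}$, because a uniform translation sweeps uniformly through the dipole sectors. For the same reason, a translation-invariant observable has the same distribution with or without this constraint. We therefore work with the unconstrained measure

$$
d\mu=Q_N^{-1}\,\tau^{-d/2}\,e^{\sum_jV(x_j)}\,dx,\qquad |V|\le1.\tag{5}
$$

Here $Q_N$ includes the external field $V$, which is zero except in Secs. III and V and Appendix A.

We use standard facts about networks [13]. The effective resistance

$$
R_{ij}=\sup_v\frac{(v_i-v_j)^2}{\mathcal L(v)}\tag{6}
$$

obeys the triangle inequality and decreases when conductances are added. The numbers $t_{ij}=K_{ij}R_{ij}$ satisfy $t_{ij}\le1$ and Foster's identity $\sum_{i<j}t_{ij}=N-1$. Given the positions, each component of $p_i-p_j$ is a centered Gaussian of variance $R_{ij}/\beta$.

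Two determinant bounds will recur. Let $\mathcal M_1(v)=\sum m_{ij}(v_i-v_j)^2$ with $m_{ij}\ge0$, and let $\mathcal M_2$ have rank at most $k$ with $0\le\mathcal M_2\le\lambda\mathcal L$. Since $\log\det(1+\mathcal A)\le\operatorname{tr}\mathcal A$ for $\mathcal A\ge0$,

$$
\det(\mathcal L+\mathcal M_1+\mathcal M_2)\le\tau\,(1+\lambda)^k\exp\Big(\sum m_{ij}R_{ij}\Big).\tag{7}
$$

We call the exponent the *trace* of $\mathcal M_1$.

Next, add a particle at $y$ to a configuration $X$, and put $W(y)=\sum_jK_{jy}$. Eliminating the new vertex gives $\tau(X\cup y)=W\det(\mathcal L+\mathcal M)$, where $\mathcal M(v)=\min_q\sum_jK_{jy}(v_j-q)^2$. Taking $q=v_i$ shows that, for any particle $i$ of $X$,

$$
W(y)\le\frac{\tau(X\cup y)}{\tau(X)}\le W(y)\exp\Big(\sum_jK_{jy}R_{ji}\Big).\tag{8}
$$

Table I collects the results.

| Kernel | Free energy | Density order | Dipole order |
|---|---|---|---|
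| Exponentially decaying | $F/N$ converges | absent for $d\le2$ (smooth $K$) | if and only if $d\ge3$ |
| Constant plus integrable | constant-kernel value $+\,\mathcal O(1)$ | absent for all $d$ | not discussed |
| Algebraic, exponent $\alpha>d$ | $F=\mathcal O(N)$ | absent for $d\le2$ | for $d\le2$, if and only if $\alpha<2d$ |
| $e^{-r^3}$, $d=1$ | superextensive | Bragg peaks | not discussed |

TABLE I. Equilibrium properties proved here. Each holds at every density and nonzero temperature.

## III. LOCAL DENSITY BOUNDS

Throughout, $L$ is large and $C,c$ are positive constants that may change from line to line. They do not depend on $N$, $L$ or $V$, and they are uniform for densities in a compact subset of $(0,\infty)$. We write $\|\cdot\|_q$ for the $L^q(\mu)$ norm.

Divide the torus into $M\le N/2$ equal cubic cells with side of order one, and label each cell by its center. Let $n_a$ be the number of particles in cell $a$, and $\ell(a)$ the distance from its center to the nearest particle. Put $\Theta_{ab}=\sum_{i\in a,\,j\in b}t_{ij}$. The following bounds hold in every dimension.

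1. Adding a particle has a bounded cost:
$$cL^d\le Q_{N+1}/Q_N\le CL^d.\tag{9}$$
2. Crowding is rare. For every $\lambda>0$,
$$\langle e^{\lambda n_a}\rangle\le C_\lambda.\tag{10}$$
3. Holes are rare. For some $\lambda>0$ if $d=1$, and for every $\lambda>0$ if $d\ge2$,
$$\mu\big(\ell(a)\ge r\big)\le C_\lambda e^{-\lambda r}.\tag{11}$$
4. Long edges carry little weight. For every $1\le q<\infty$,
$$\|\Theta_{ab}\|_q\le C_qe^{-c_q|a-b|}.\tag{12}$$

These play the role that Ruelle's bounds [4] play for pair potentials.

### A. Insertion and crowding

*Many cells are occupied.* Order the cells so that consecutive ones touch, and join the particles into a path in that order. This spanning tree has length at most $CN$, so $\tau\ge e^{-CN}$.

Conversely, Hadamard's inequality bounds $\tau$ by the product of $N-1$ weighted degrees. For independent uniform positions each degree has bounded mean. Jensen's inequality therefore gives

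$$
e^{-CN}\le L^{-dN}Q_N\le e^{CN},\tag{13}
$$

and $\mu$ is at most $e^{CN}$ times the uniform measure. The probability that fewer than $\delta M$ cells are occupied is thus at most $e^{CN}2^M\delta^N$. Fix $\delta$ so that this is below $1/2$.

*Lower bound in Eq. (9): insert beside a particle.* Choose a particle $i(a)$ in each occupied cell. For $y\in a$, Eq. (2) gives $K_{jy}\le CK_{j\,i(a)}$. The exponent in Eq. (8) is then at most $C\sum_jt_{j\,i(a)}$, whose sum over $a$ is at most $CN$ by Foster's identity. Also $\sum_a\sup_{y\in a}W(y)\le CN$.

Suppose that at least $\delta M$ cells are occupied. By Markov's inequality, $\tau(X\cup y)\le C\tau(X)$ for all $y$ in at least $\delta M/2$ cells. Integrating over these $y$ and over $X$ proves the lower bound.

*Upper bound in Eq. (9): remove a particle with a neighbor.* At most $M$ particles are alone in their cells, so at least half share a cell. Such a particle has $W\ge c$. By Eq. (8), removing it reduces $\tau^{-d/2}$ by at most a constant factor. Symmetry among the labels gives $Q_{N+1}\le CL^dQ_N$.

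*Crowding.* If $n_a>q$, any $q$ particles of cell $a$ can be removed in turn, and each has a neighbor in the cell when it is removed. For $q\le N/2$, Eq. (9) gives

$$
\mu(n_a>q)\le\binom Nq C^q\,\frac{Q_{N-q}}{Q_N}\le\frac{C^q}{q!}.
$$

For $N/2<q\le N$ we use the bound at $\lfloor q/2\rfloor$. This proves Eq. (10).

### B. Holes and long edges

Equation (11) is proved in Appendix A by filling a hole with particles. It controls resistances as follows. Let $\Pi$ be a path from $x_i$ to $x_j$. Follow the cells along $\Pi$, and pass through the particle nearest to each center. Consecutive particles are at most $2\max_{a\in\Pi}\ell(a)+C$ apart. The triangle inequality and $R\le1/K$ give

$$
R_{ij}\le C(1+|\Pi|)\exp\Big(2\kappa\max_{a\in\Pi}\ell(a)\Big).\tag{14}
$$

Now let $r=|a-b|$. If $\ell\le r/4$ in all cells along the segment from $a$ to $b$, Eq. (14) gives $\Theta_{ab}\le Cn_an_b(1+r)e^{-\kappa r/2}$. The opposite event has probability at most $Ce^{-cr}$, and on it we use $\Theta_{ab}\le n_an_b$. Hölder's inequality and Eq. (10) yield Eq. (12). In particular,

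$$
\Big\langle\sum_{i<j}t_{ij}(1+r_{ij})^2\Big\rangle\le CN.\tag{15}
$$

## IV. THERMODYNAMIC LIMIT OF THE FREE ENERGY

Let $F=-\beta^{-1}\log Z$. For every kernel obeying Eq. (2), every $d$ and every $\rho>0$, we prove that there is a finite $s(\rho)$ with

$$
\lim\frac{\beta F}{N}=\frac d2\log\frac{\beta}{2\pi}-s(\rho).\tag{16}
$$

By Eq. (4), it suffices to show that $z(N,L)=N^{-1}\log(Q_N/N!)$ converges. It is bounded by Eq. (13). We use a tiling argument [4], with determinant inequalities controlling the boundaries. In this section Laplacian matrices are not grounded.

*Tile a larger torus.* Fix $N$ and $L$. In a torus of side $L'\ge2L$, place $n=\lfloor L'/L\rfloor^d$ disjoint cubes of side $L$. Fill them with independent samples of $\mu$, each cut open along the faces of its cube. Let $\tau_1,\dots,\tau_n$ be the tree sums of the samples on their own tori. Let $\tau'$ and $\mathcal L'$ refer to the combined configuration of $N_0=nN$ particles. Jensen's inequality gives

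$$
\log\frac{Q_{N_0}(L')}{N_0!}\ge N_0\,z(N,L)-\frac d2\,\mathbb E\log\frac{\tau'}{\tau_1\cdots\tau_n}.\tag{17}
$$

*Decouple the cubes.* Let $d_i\le L/2$ be the distance from particle $i$ to the boundary of its cube. Let $b$ be the diagonal matrix with entries $b_i=e^{-\kappa d_i/2}$. Keeping one entry of $b$ shows that $\det(\mathcal L'+b)\ge e^{-\kappa L}\tau'$. Fischer's inequality [14] bounds the same determinant above by the product of the determinants of its diagonal blocks, one for each cube.

Each block differs from $\mathcal L+b$ in two ways. First, it contains on its diagonal the conductances to other cubes. By concavity of $\log\det$, we may replace these by their means over the other samples. Each sample has uniform mean density, so the means are at most $Cb_i$. Second, the internal conductances differ for pairs at least $L/2$ apart. They increase by at most $Be^{-\kappa L/2}$, which adds at most $NBe^{-\kappa L/2}\le Cb$ to the matrix. Hence

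$$
\mathbb E\log\frac{\tau'}{\tau_1\cdots\tau_n}\le\kappa L+n\Big\langle\log\frac{\det(\mathcal L+Cb)}{\tau}\Big\rangle.\tag{18}
$$

*Bound the boundary term.* The matrix $\mathcal L+e_1e_1^T$ has determinant $\tau$, and its inverse has diagonal entries $1+R_{i1}$. By Hadamard's inequality, for $0<\theta\le1$,

$$
\log\frac{\det(\mathcal L+Cb)}{\tau}\le\sum_i\log\big[1+Cb_i(1+R_{i1})\big]\le\frac C\theta\,(1+R_{\max})^\theta\sum_ib_i^\theta .
$$

Equations (11) and (14) bound some positive moment of $R_{\max}=\max R_{ij}$ by a power of $L$. For a small fixed $\theta$, Jensen's inequality then gives $\|(1+R_{\max})^\theta\|_2\le L^{1/2}$. Equation (10) gives $\|\sum_ib_i^\theta\|_2\le CL^{d-1}$. The average in Eq. (18) is therefore at most $CL^{d-1/2}$.

*Conclusion.* Let $L'\to\infty$ with $N'/L'^d\to\rho$. By Eq. (9), changing the particle number from $N_0$ to $N'$ changes the left side of Eq. (17) by at most $C|N'-N_0|$. Thus

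$$
\liminf z(N',L')\ge z(N,L)-CL^{-1/2}-C\,|N/L^d-\rho| .
$$

Taking $(N,L)$ along a sequence that attains the upper limit proves Eq. (16).

## V. HOHENBERG–MERMIN–WAGNER–COLEMAN THEOREM AND THE ABSENCE OF DENSITY ORDER

For $G\in(2\pi/L)\mathbb Z^d$, define $\rho_G=\sum_je^{-iG\cdot x_j}$ and $S(G)=N^{-1}\langle|\rho_G|^2\rangle$. Let $\langle\cdot\rangle_h$ denote the fixed-dipole ensemble with the additional weight $\exp[h\sum_j\cos(G\cdot x_j+\varphi)]$. The order parameter of Ref. [8] is

$$
m_G=\lim_{h\to0^+}\limsup_{N\to\infty}N^{-1}|\langle\rho_G\rangle_h| .
$$

For a smooth exponentially decaying kernel, we prove the following at every density and temperature.

1. Let $d\le2$, and let $|G|$ stay in a compact subset of $(0,\infty)$. For small $h$,
$$\limsup_{N\to\infty}\frac{\langle|\rho_G|\rangle_h}{N}\le C\omega(h),\qquad \omega(h)=\begin{cases}h^{1/4},&d=1,\\ |\log h|^{-1/2},&d=2.\end{cases}\tag{19}$$
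Hence $m_G=0$. At zero field, the probability that $|\rho_G|\ge\epsilon N$ is exponentially small in $N$ for each $\epsilon>0$. For $d=2$, $S(G)\le CN/\log N$.
2. For $d=1$ and every $G\ne0$,
$$S(G)\le C(1+G^{-2}),\tag{20}$$
with $C$ independent of $G$ and $N$.

*A smooth periodic kernel.* The periodic distance has kinks, so we first replace $K$ by the image sum $\tilde K(x)=\sum_{n\in\mathbb Z^d}K(|x+nL|)$. This kernel obeys Eq. (2) with a larger $B$, so Sec. III applies to it. Its derivatives up to third order are bounded by $C\tilde K$. Moreover $1\le\tilde K/K\le C$, and $\tilde K/K-1\le Ce^{-\kappa L/2}$ for $r\le L/4$.

Since $\tilde Q_N\le Q_N$, Eqs. (7) and (12) bound the relative entropy of $\mu$ with respect to $\tilde\mu$ by

$$
\frac d2\Big\langle\log\frac{\tilde\tau}{\tau}\Big\rangle\le\frac d2\Big\langle\sum_{i<j}t_{ij}\Big(\frac{\tilde K_{ij}}{K_{ij}}-1\Big)\Big\rangle\le Ce^{-cL}.
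$$

By Pinsker's inequality, the two measures are within $Ce^{-cL}$ in total variation. It therefore suffices to prove Eqs. (20) and (24) for $\tilde K$, and we drop the tilde.

*Integration by parts.* Let $\partial$ be the derivative along $G/|G|$, and write the density of $\mu$ as $e^{-U}/Q_N$. For a smooth real function $u$ on the torus, set

$$
\mathcal D=\sum_ju(x_j)\partial_j,\qquad \Gamma=\mathcal DU-\sum_j\partial u(x_j).
$$

For any $C^1$ observable $f$,

$$
\langle\mathcal Df\rangle=\langle f\,\Gamma\rangle.\tag{21}
$$

### A. Vanishing order parameter in one and two dimensions

We follow Mermin's configurational argument [2]. The new input is the stiffness bound in Eq. (23).

*Stiffness: concavity of the determinant.* Take $V=h\cos(G\cdot x)$ and write $u_j=u(x_j)$. Put $f=\Gamma$ in Eq. (21), and integrate the term $\sum_j(u\partial u)(x_j)\partial_jU$ by parts. This gives

$$
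\langle\Gamma^2\rangle=\Big\langle\sum_{i,j}u_iu_j\partial_i\partial_jU+\sum_j(\partial u(x_j))^2\Big\rangle .
$$

Let dots denote derivatives along the straight displacement with velocities $u_jG/|G|$. Then

$$
\sum_{i,j}u_iu_j\partial_i\partial_j\log\tau=\operatorname{tr}\mathcal L^{-1}\ddot{\mathcal L}-\operatorname{tr}\big[(\mathcal L^{-1}\dot{\mathcal L})^2\big]\le\sum_{i<j}R_{ij}\,\partial^2K_{ij}\,(u_i-u_j)^2 .\tag{22}
$$

Add the results for $u=\cos k\cdot x$ and $u=\sin k\cdot x$, and let $\Gamma_k$ correspond to $u=e^{ik\cdot x}$. Since $\partial^2K\le CK$, Eq. (15) gives

$$
\langle|\Gamma_k|^2\rangle\le Ck^2\Big\langle\sum_{i<j}t_{ij}r_{ij}^2\Big\rangle+Nk^2+NhG^2\le CN(k^2+h).\tag{23}
$$

*Sum over wave vectors.* The pinning term $Nh$ prevents a single mode from sufficing, even for $d=1$. For $|k|\le k_0=\min(1,|G|/2)$, take $u=e^{ik\cdot x}$ and $f=\rho_{G+k}$ in Eq. (21). Then $\mathcal Df$ is $\rho_G$ times a number of modulus at least $|G|/2$. By the Cauchy–Schwarz inequality,

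$$
\frac{|\langle\rho_G\rangle|^2}{N(k^2+h)}\le C\langle|\rho_{G+k}|^2\rangle .
$$

Poisson summation and Eq. (10) bound the sum of the right sides:

$$
\sum_ke^{-k^2}\langle|\rho_{G+k}|^2\rangle\le CL^d\Big\langle\sum_{i,j}e^{-r_{ij}}\Big\rangle\le CL^dN .
$$

For $d\le2$ and $L^{-2}\le h\le1/2$, we have $L^{-d}\sum_{|k|\le k_0}(k^2+h)^{-1}\ge c\,\omega(h)^{-2}$. Therefore, in the measure (5),

$$
|\langle\rho_G\rangle|\le CN\omega(h).\tag{24}
$$

*Restore the dipole constraint.* The function $\Psi(h)=\log\langle e^{h\operatorname{Re}\rho_G}\rangle$, computed at $V=0$, is convex and vanishes at zero. Thus $\Psi(h)\le h\Psi'(h)\le CNh\,\omega(h)$. By translation invariance, the same bound holds for $\pm\operatorname{Re}\rho_G$ and $\pm\operatorname{Im}\rho_G$. One of these four is at least $|\rho_G|/\sqrt2$, so

$$
\langle e^{h|\rho_G|}\rangle_0\le4e^{CNh\omega(h)},\qquad L^{-2}\le h\le\tfrac14 .\tag{25}
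$$

Since $|\rho_G|$ is translation invariant, this holds in the fixed-dipole ensemble. There the pinning weight lies between $e^{-h|\rho_G|}$ and $e^{h|\rho_G|}$, and Jensen's inequality gives

$$
h\langle|\rho_G|\rangle_h\le\log\frac{\langle e^{2h|\rho_G|}\rangle_0}{\langle e^{-h|\rho_G|}\rangle_0}\le2\log\langle e^{2h|\rho_G|}\rangle_0 .\tag{26}
$$

This proves Eq. (19).

By Eq. (25), the probability that $|\rho_G|\ge\epsilon N$ is at most $4e^{-Nh[\epsilon-C\omega(h)]}$. A small fixed $h$ makes it exponentially small. For $d=2$, the choice $h=1/L$ and $\epsilon=2C\omega(h)$ gives $S(G)\le CN/\log N$.

### B. Bounded structure factor on the line

To obtain Eq. (20), we integrate by parts three times, as is done to prove smoothness of densities in Malliavin calculus [15]. Take $V=0$. Let $\phi$ be smooth and supported in $[0,1]$ with $\int\phi=1$, and put $\Phi=\sum_i\phi(x_i)e^{iGx_i}$. Translation invariance gives

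$$
\langle\Phi\rho_G\rangle=(N/L)\,S(G).\tag{27}
$$

*Translate a distant region.* Let $\psi$ be smooth and supported in an interval of length $2$ at distance $r\ge10$ from the origin. Choose $u$ equal to one near this interval and zero beyond distance $r/2$ from it, with $|u^{(l)}|\le C_lr^{-l}$. Then $\mathcal D\Phi=0$. Three applications of Eq. (21) give

$$
\Big\langle\Phi\sum_j\psi'''(x_j)\Big\rangle=\Big\langle\Phi\sum_j\psi(x_j)\,\big[\Gamma^3-3\Gamma\,\mathcal D\Gamma+\mathcal D^2\Gamma\big]\Big\rangle .\tag{28}
$$

We show that the bracket has $L^2$ norm at most $Cr^{-3/2}$.

*Derivatives of the determinant.* We have $\mathcal D^lx_j=u_l(x_j)$, where $u_1=u$ and $u_{l+1}=uu_l'$. These functions vanish outside the support of $u$ and obey $|u_l'|\le Cr^{-l}$. For an edge $e=(i,j)$, set $\sigma_e=(1+r_{ij})/r$ if an endpoint lies in that support, and $\sigma_e=0$ otherwise. The chain rule gives $|\mathcal D^lK_e|\le CK_e\sigma_e^l$ for $1\le l\le3$.

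The derivative $\mathcal D^n\log\tau$ is a fixed linear combination of traces $\operatorname{tr}(M_{l_1}\cdots M_{l_k})$ with $l_1+\dots+l_k=n$. Here

$$
M_l=\mathcal L^{-1/2}(\mathcal D^l\mathcal L)\mathcal L^{-1/2}=\sum_e\frac{\mathcal D^lK_e}{K_e}\,\xi_e\xi_e^T,\qquad \xi_e=K_e^{1/2}\mathcal L^{-1/2}(e_i-e_j).
$$

These vectors satisfy $\sum_e\xi_e\xi_e^T=1$ and $|\xi_e|^2=t_e$. An eigenvalue of $M_l$ with unit eigenvector $v$ is therefore an average of the coefficients $\mathcal D^lK_e/K_e$, with weights $(\xi_e\cdot v)^2$. Jensen's inequality gives $\operatorname{tr}|M_l|^{n/l}\le C\sum_et_e\sigma_e^n$. Hölder's inequality for traces then gives

$$
|\mathcal D^n\log\tau|\le C\sum_et_e\sigma_e^n,\qquad n\le3 .
$$

The support of $u$ meets $\mathcal O(r)$ cells, so by Eq. (12) the right side has $L^q$ norm at most $C_qr^{1-n}$. By Eq. (10), the same holds for $\mathcal D^{n-1}\sum_ju'(x_j)$. Thus

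$$
\|\mathcal D\Gamma\|_3\le Cr^{-1},\qquad\|\mathcal D^2\Gamma\|_2\le Cr^{-2}.
$$

Finally, Eq. (21) gives $\langle\Gamma^6\rangle=5\langle\Gamma^4\mathcal D\Gamma\rangle\le5\|\Gamma\|_6^4\|\mathcal D\Gamma\|_3$, so $\|\Gamma\|_6\le Cr^{-1/2}$. These three bounds control the bracket in Eq. (28). With Eq. (10) we obtain

$$
\Big|\Big\langle\Phi\sum_j\psi'''(x_j)\Big\rangle\Big|\le Cr^{-3/2}\sup|\psi| .\tag{29}
$$

*Conclusion.* Put $r_0=20(1+G^{-2})$. If $L\le8r_0$, Eq. (20) follows from $S\le N$. Otherwise, let $\zeta$ vanish within distance $r_0$ of the origin and equal one beyond $2r_0$, with $|\zeta^{(l)}|\le Cr_0^{-l}\le C|G|^l$. Write

$$
e^{-iGx}=\psi_0+\psi_1''',\qquad \psi_1=\zeta\,e^{-iGx}/(-iG)^3 .
$$

The function $\psi_0$ is bounded by $C$ and supported within $2r_0$ of the origin. By Eq. (10), it contributes at most $Cr_0$ to Eq. (27).

Split $\psi_1$ by a smooth partition of unity into pieces supported on intervals of length $2$. By Eq. (29), these contribute at most

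$$
C|G|^{-3}\sum_{r\ge r_0}r^{-3/2}\le CG^{-2}.
$$

This proves Eq. (20).

## VI. PROPERTIES OF THE MOMENTUM DISTRIBUTION

### A. Failure of the assumed Bogoliubov bound

The argument of Ref. [8] uses the generator $C_k=\sum_jp_je^{-ikx_j}$ on the line, with denominator $D_N(k)=\langle\{C_k,\{C_k^*,H\}\}\rangle$. Its Eq. (54) assumes that $D_N(k_L)\le CNk_L^2/\beta$ for $k_L=2\pi/L$.

Let $K$ be smooth and exponentially decaying, and put $I=\int_{\mathbb R}K(|x|)\,dx$. Suppose that $\rho<\kappa/2$ and

$$
\gamma\equiv\frac{\kappa}{4\rho}-\frac32+\log\frac{2\rho}{\kappa}-\frac12\log\frac{\kappa I}{2A}>0 .\tag{30}
$$

Both conditions hold at all sufficiently low densities. We prove that

$$
D_N(k_L)\ge\beta^{-1}e^{\gamma N-o(N)}.\tag{31}
$$

The kernel (3) has $I=2$. At $\eta=10$, Eq. (30) gives $\gamma\approx4.0$ for $\rho=0.5$ and $\gamma\approx1.5$ for $\rho=0.7$. Both parameter sets are simulated in Ref. [8]. The numerical test of the bound there used $\eta=1$ and $\rho=1$, which our conditions do not cover.

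*Evaluate the brackets.* The observable $\sum_jp_ju(x_j)$ generates the vector field $\mathcal X_u=\sum_j[u(x_j)\partial_{x_j}-u'(x_j)p_j\partial_{p_j}]$. The bracket of the cosine and sine generators is proportional to the conserved total momentum, so the cross terms cancel. Hence $D_N(k)=\langle\sum_u\mathcal X_u^2H\rangle$, summed over $u=\cos kx$ and $u=\sin kx$.

For one pair, put $x=x_i-x_j$ and $w=p_i-p_j$. Then

$$
\begin{gathered}
\sum_u(\mathcal X_ux)^2=2(1-\cos kx),\qquad \sum_u\mathcal X_u^2x=0,\qquad \sum_u\mathcal X_u^2w=2k^2w,\\
\sum_u\mathcal X_ux\,\mathcal X_uw=-kw\sin kx,\qquad \sum_u(\mathcal X_uw)^2=k^2\big[w^2+2p_ip_j(1-\cos kx)\big].
\end{gathered}
$$

The pair therefore contributes

$$
\big[K''(1-\cos kx)-2kK'\sin kx+k^2K(2+\cos kx)\big]w^2+k^2K(1-\cos kx)(p_i^2+p_j^2).
$$

We take derivatives away from the antipode. For a decreasing kernel, the delta function omitted there would only increase $D_N$. The first term is at most $Ck^2(1+r_{ij})^2K_{ij}w^2$ in modulus, so Eq. (15) gives

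$$
D_N(k)=k^2\Big\langle\sum_{i\ne j}p_i^2K_{ij}(1-\cos kr_{ij})\Big\rangle+\mathcal O(Nk^2/\beta).\tag{32}
$$

The remaining average involves the momenta themselves, rather than their local differences.

*Retain two antipodal clusters.* Take two antipodal intervals, each of length $N/\kappa<L/2$, and place the particles independently and uniformly in their union. With probability tending to one, both intervals are occupied and some pair has separation in $[1,2]$.

The total weighted degree $\sum_{i\ne j}K_{ij}$ has mean at most $N\kappa I/2$. For fixed $\delta>0$, Markov's inequality shows that it is at most $(1+\delta)N\kappa I/2$ with probability bounded away from zero. The configurations with all these properties thus have volume at least $c(2N/\kappa)^N$.

For such a configuration, let $v$ be the indicator of one cluster minus its mean. Then

$$
|v_i|\ge\frac1N,\qquad |v|^2\ge\frac12,\qquad \mathcal L(v)\le\varepsilon\equiv BN^2e^{N-\kappa L/2}.
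$$

Given the positions, the variance of $p_i$ is $\beta^{-1}$ times the supremum of $v_i^2/\mathcal L(v)$ over mean-zero vectors. It is therefore at least $1/(\beta N^2\varepsilon)$ for every $i$.

The same vector shows that the smallest nonzero eigenvalue of the ungrounded Laplacian is at most $2\varepsilon$. The product of all nonzero eigenvalues is $N\tau$. Bounding the other $N-2$ by the arithmetic–geometric mean inequality gives

$$
\tau\le\varepsilon\,[(1+\delta)\kappa I/2]^Ne^{o(N)}.
$$

For arbitrary configurations, the path through consecutive particles gives $\tau\ge A^{N-1}e^{-\kappa L}$, as in Ref. [8]. Hence $Q_N\le CL^NA^{-N/2}e^{\kappa L/2}$. The pair with separation in $[1,2]$ has $K_{ij}(1-\cos k_Lr_{ij})\ge cL^{-2}$. The nonnegative average in Eq. (32) is therefore at least

$$
\frac{e^{-o(N)}}{\beta}\Big(\frac{2\rho}{\kappa}\Big)^N\Big[\frac{(1+\delta)\kappa I}{2A}\Big]^{-N/2}\varepsilon^{-3/2}e^{-\kappa L/2}.
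$$

Letting $\delta\to0$ proves Eq. (31). The same configurations give $\langle p_i^2\rangle\ge\beta^{-1}e^{\gamma N-o(N)}$, so rare splittings of the ring make the momentum variance exponentially large.

### B. Dipole symmetry breaking above two dimensions

The dipole symmetry shifts all momenta equally, and so rotates the phase of $N^{-1}\sum_je^{iq\cdot p_j}$. Its long-range order is measured, for $q\ne0$, by

$$
\Delta_N(q)=\Big\langle\Big|\frac1N\sum_je^{iq\cdot p_j}\Big|^2\Big\rangle=\frac1{N^2}\sum_{i,j}\big\langle e^{-q^2R_{ij}/2\beta}\big\rangle .\tag{33}
$$

For every kernel obeying Eq. (2), at every density and temperature, we prove the following.

1. For $d\ge3$, $\Delta_N(q)\ge e^{-Cq^2/\beta}$ and $\langle|p_i|^2\rangle\le C/\beta$.
2. For $d\le2$, $\Delta_N(q)\to0$.

*Order for $d\ge3$: transfer a lattice flow.* The cell centers form a discrete torus. With unit nearest-neighbor conductances, its resistances are at most $CM^{-1}\sum_{k\ne0}|k|^{-2}\le C$. By Thomson's principle [13], any two centers $a,b$ are joined by a unit flow $\theta$ on the bonds $f$ with $\sum_f\theta_f^2\le C$.

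Let $i(a)$ be the particle nearest to center $a$, and put $\hat v(a)=v_{i(a)}$. Let $\ell_f$ be the larger value of $\ell$ at the ends of $f$. If the ends $a',a''$ of $f$ map to particles $i,j$, then $r_{ij}\le2\ell_f+C$ and $|a'-x_i|\le\ell_f$. Thus $e^{-3\kappa\ell_f}\le CK_{ij}e^{-\kappa|a'-x_i|}$. Summing over the bonds that map to each pair gives

$$
\sum_fe^{-3\kappa\ell_f}(\nabla_f\hat v)^2\le C\mathcal L(v).
$$

Apply the Cauchy–Schwarz inequality to $\hat v(a)-\hat v(b)=\sum_f\theta_f\nabla_f\hat v$. By Eq. (6),

$$
R_{i(a)i(b)}\le C\sum_f\theta_f^2e^{3\kappa\ell_f}.
$$

The right side has bounded $L^2$ norm, because Eq. (11) holds for every $\lambda$. Any particle in cell $a$ is within bounded distance, hence bounded resistance, of $i(a)$. With Eq. (10) this gives $\langle\sum_{i,j}R_{ij}\rangle\le CN^2$.

Jensen's inequality in Eq. (33) now bounds $\Delta_N$ below. The variance bound follows from $2N\sum_i|p_i|^2=\sum_{i,j}|p_i-p_j|^2$, which holds at zero total momentum.

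*No order for $d\le2$: use recurrence.* The lattice $\mathbb Z^d$ with conductances $e^{-c|z-z'|}$ is recurrent [16]. For each $\epsilon>0$ it therefore carries a finitely supported function $u$ with $u(0)=1$ and Dirichlet energy below $\epsilon$.

Center $u$ on cell $a$, and let $v_j$ be its value on the cell of particle $j$. Equation (10) gives $\langle n_a\mathcal L(v)\rangle\le C\epsilon$. If $i\in a$ and $j$ lies outside the support, then $R_{ij}\ge1/\mathcal L(v)$, so $e^{-q^2R_{ij}/2\beta}\le2\beta\mathcal L(v)/q^2$. The pairs with $j$ inside the support contribute $\mathcal O(1/N)$ to Eq. (33). Hence $\limsup\Delta_N\le C\beta\epsilon/q^2$ for every $\epsilon$.

## VII. DEPENDENCE ON THE TAIL OF THE KERNEL

### A. Uniformly non-decaying $K(x)$

Let $K=\epsilon+K_0$, with $\epsilon>0$ and $K_0\ge0$ bounded and integrable on $\mathbb R^d$. This includes the step kernel of Ref. [8]. The constant kernel has $\tau_\epsilon=\epsilon^{N-1}N^{N-2}$ and $R_{ij}=2/(\epsilon N)$. Equation (7) gives

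$$
0\le\log\frac{\tau}{\tau_\epsilon}\le\frac{2}{\epsilon N}\sum_{i<j}K_0(r_{ij}).
$$

The right side has bounded mean for uniform positions. By Jensen's inequality, $F$ differs from its constant-kernel value by $\mathcal O(1/\beta)$, and $\mu$ is at most a constant times the ideal-gas measure.

Thus $S(G)\le C$ for all $G\ne0$, in every dimension. Hoeffding's inequality gives $\langle e^{h|\rho_G|}\rangle_0\le Ce^{Nh^2}$, so Eq. (26) yields $m_G=0$.

### B. Algebraically decaying $K(x)$

Consider the family $K_\alpha(r)=(1+\eta r/\alpha)^{-\alpha}$ proposed in Ref. [8]. Take $\alpha>d$ and periodize by summing over images.

Section III A uses only that the kernel is bounded, integrable, bounded below by an exponential, and changes by a bounded factor across a cell. Equations (9), (10) and (13) therefore hold, and $F=\mathcal O(N)$ without rescaling.

*Density order is absent for $d\le2$.* We have $\partial^2K\le CK/(1+r)^2$ in the sense of distributions, since the cusp at the origin contributes with a negative sign. Mollifying $K$ preserves this bound with uniform constants. In Eq. (22), Foster's identity now replaces Eq. (15) and gives Eq. (23). Remove the mollification at fixed $N$ in Eq. (24). Statement 1 of Sec. V follows.

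*Dipole order is present for $\alpha<2d$.* Subdivide the torus dyadically down to side of order one. Call a cube sparse if its density is below $N/2L^d$. The maximal sparse cubes are disjoint, so at least $N/2$ particles lie in no sparse cube.

For such a particle $i$, consider successive dyadic cubes containing it, with sides $\lambda$ and $2\lambda$. Let $n,n'$ be their populations and $\bar v,\bar v'$ the means of $v$ in them. Then

$$
(\bar v-\bar v')^2\le\frac{C\lambda^\alpha\mathcal L(v)}{nn'}\le C\lambda^{\alpha-2d}\mathcal L(v).
$$

The square roots are summable over dyadic $\lambda$. Also $v_i$ is within $C\mathcal L(v)^{1/2}$ of the mean in its smallest cube, and hence within $C\mathcal L(v)^{1/2}$ of the global mean. So $R_{ij}\le C$ for a quarter of all ordered pairs, and $\Delta_N(q)\ge\frac14e^{-Cq^2/\beta}$.

For $d\le2$ and $\alpha\ge2d$, the lattice with conductances $(1+|z-z'|)^{-\alpha}$ is recurrent [16,17]. The argument of Sec. VI B then gives $\Delta_N\to0$. The same threshold governs recurrence of random walks on suitable point processes [17]. In particular, for $1<\alpha<2$, fractons on a line have dipole order without density order.

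### C. Superexponentially decaying $K(x)$

Noncompact support alone does not exclude density order. Take $d=1$ and $K=e^{-r^3}$, and let $g\le L/2$ be the second-largest gap between consecutive particles. The path that omits the largest gap gives

$$
-\log\tau\le g^2(L-g)\le gL^2/4 .
$$

If the particles fill two antipodal intervals of length $L^{-2}$, every spanning tree joins the intervals, so $\tau\le N^Ne^{1-L^3/8}$. Hence $Q_N\ge e^{L^3/16-CN\log N}$, and

$$
\mu\big(g\le L/2-L^{-1/2}\big)\le e^{CN\log N-L^{3/2}/8}\to0 .
$$

With probability tending to one, all particles lie within $\mathcal O(L^{-1/2})$ of two antipodal points. Thus $S(G)/N\to1$ for bounded $G\in(4\pi/L)\mathbb Z$. The Gibbs ensemble is normalizable, but its free energy is of order $-L^3$.

## VIII. SUMMARY AND FUTURE DIRECTIONS

Reference [8] established an extensive free energy for fractons with exponential tails and gave a conditional argument for a liquid state. We have shown that the free energy per particle converges and that, for smooth kernels, density order is absent in one and two dimensions without further assumptions. On the line, the structure factor is bounded at each nonzero wave vector.

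The two symmetries are tested by different properties of the same network. The stiffness against translations is controlled by the products $K_{ij}R_{ij}$, whose sum is fixed by Foster's identity. Momentum fluctuations are controlled by the resistances alone. These are bounded on average for $d\ge3$, which gives dipole order. On a dilute ring their mean is exponentially large, which invalidates the bound assumed in Ref. [8].

Several questions remain. We have not determined whether density order can occur for $d\ge3$, or whether the assumed bound holds at high density. Equation (20) is not uniform as $G\to0$, so it does not bound the compressibility. We have also not treated algebraic kernels with $\alpha\le d$, or density order for nonsmooth exponential kernels.

## APPENDIX A: PROBABILITY OF A HOLE

We prove Eq. (11).

*Reduce to a dominant hole.* Call a center $z$ dominant if $\ell(a)\le\ell(z)+|a-z|/8$ for all centers $a$. For any center $b$, a maximizer $z$ of $\ell(a)-|a-b|/8$ is dominant. It satisfies $\ell(z)\ge\ell(b)$ and $|z-b|\le8\ell(z)$. By a union bound, it suffices to estimate the probability that a given center is dominant with $r\le\ell<r+1$. Take this center as the origin, and take $r$ large.

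Let $\mathcal E$ be this event together with the condition $n_a\le r+|a|$ for all $a$. By Eq. (10), the extra condition fails with probability at most $C_\lambda e^{-\lambda r}$ for every $\lambda$. On $\mathcal E$, for each fixed $\nu>0$,

$$
\sum_je^{-\nu|x_j|}\le C_\nu r^{d+1}e^{-\nu r}.\tag{A1}
$$

For a particle $i$ with $|x_i|\le r+C$, apply Eq. (14) to a path through the origin. Dominance gives

$$
R_{ij}\le Ce^{2\kappa r+\kappa|x_j|/3}\qquad\text{for all }j.\tag{A2}
$$

*Fill the hole.* Let $Y$ consist of $m=\lfloor\delta r^d\rfloor$ points within $r/2$ of the origin, with mutual distances at least one. For small $\delta$, the allowed $Y$ have volume at least $(cr^d)^m$. We show below that, for $X\in\mathcal E$,

$$
\frac{\tau(X\cup Y)}{\tau(X)}\le C^mJ,\qquad J=\begin{cases}e^{Cr},&d\ge2,\\ r^C,&d=1,\end{cases}\tag{A3}
$$

with constants independent of $\delta$.

The set $Y$ can be recovered from $X\cup Y$, so different choices of its labels give disjoint sets of configurations. Therefore

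$$
Q_{N+m}\ge\binom{N+m}{m}(cr^d)^mJ^{-d/2}\mu(\mathcal E)\,Q_N .
$$

Equation (9) bounds the left side by $(CL^d)^mQ_N$. Thus $\mu(\mathcal E)\le(Cm/r^d)^mJ^{d/2}$, which is at most $e^{-m}J^{d/2}$ for small $\delta$. This decays exponentially in $r$ for $d=1$, and faster than any exponential for $d\ge2$. Equation (11) follows.

*Proof of Eq. (A3) for $d\ge2$.* Ground the particle $o$ nearest to the origin. Each point of $Y$ has bounded weighted degree, by Eq. (A1) and the spacing of $Y$. The Fischer and Hadamard inequalities give

$$
\tau(X\cup Y)\le C^m\det(\mathcal L+\operatorname{diag}b),\qquad b_j=\sum_{y\in Y}K_{jy}\le Bm\,e^{-\kappa(|x_j|-r/2)}.
$$

Divide the particles with $|x_j|\le10r$ into at most $C$ groups of diameter at most $r/4$. Let $o(j)$ be a fixed member of the group of $j$. For the other particles, set $o(j)=o$. Then

$$
\sum_jb_jv_j^2\le2\sum_jb_j(v_j-v_{o(j)})^2+2\sum_jb_jv_{o(j)}^2 .
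$$

In both cases $b_jR_{j\,o(j)}\le Cm\,e^{-\kappa|x_j|/40}$. This follows from $R\le1/K$ for the near particles and from Eq. (A2) for the far ones. By Eq. (A1), the first form on the right has bounded trace. The second has bounded rank and is at most $e^{Cr}\mathcal L$, by Eqs. (6) and (A2). Equation (7) gives Eq. (A3).

*Proof of Eq. (A3) for $d=1$.* A factor $e^{Cr}$ is now too large, so we keep track of the chain that bridges the hole. Let $o_-$ and $o_+$ be the particles bounding the gap that contains the origin. Dominance, applied to the center nearest the midpoint of this gap, shows that both are within $r+C$ of the origin along the gap.

Order the points as $o_-<y_1<\dots<y_m<o_+$. Call the successive gaps $g_0,\dots,g_m$, with sum $g$. Let $\mathcal L_0$ be $\mathcal L$ together with the path through these points, with conductances $e^{-\kappa g_k}$. A spanning tree of this network omits at most one edge of the path. Counting the two cases gives

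$$
\det\mathcal L_0=\tau(X)\,e^{-\kappa g}\Big(\sum_ke^{\kappa g_k}+R_{o_-o_+}\Big)\le(m+1+A^{-1})\,\tau(X).
$$

We add all edges that touch $Y$, and apply Eq. (7) with $\mathcal L_0$ in place of $\mathcal L$.

The resistance between $y_k$ and $y_l$ is at most $\sum_{k\le i<l}e^{\kappa g_i}$. Since all $g_i\ge1$, the edges within $Y$ have trace at most

$$
B\sum_{k<l}(l-k)e^{-\kappa(l-k-1)}\le Cm .
$$

A shortest arc from $y\in Y$ to a particle $j$ of $X$ passes through $o_-$ or $o_+$. Hence

$$
K_{jy}\le B\sum_\pm e^{-\kappa r_{jo_\pm}}e^{-\kappa|y-o_\pm|},
$$

where $|y-o_\pm|\ge r/2$ is measured inside the gap. The two signs are treated alike. For the minus sign, use $\sum_je^{-\kappa r_{jo_-}}\le Cr^2$ and

$$
(v_j-v_y)^2\le3\big[(v_j-v_{o_-})^2+(v_{o_-}-v_{y_1})^2+(v_{y_1}-v_y)^2\big].
$$

The three terms give three forms.

1. The first has trace at most $Cm\sum_je^{-\kappa|x_j|/40}\le C$. As before, we use $R\le1/K$ for $|x_j|\le10r$ and Eq. (A2) otherwise.
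2. The second has rank one. Its coefficient is at most $Cmr^2e^{-\kappa g_0}$, so it is at most $Cmr^2\mathcal L_0$.
3. The third has trace at most $Cm^2r^2e^{-\kappa r/2}\le C$, because the resistance from $y_1$ to $y$ is at most $m\,e^{\kappa(y-y_1)}$.

Equation (7) now gives Eq. (A3) with $J=r^C$.
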